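\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}

\begin{document}
\title[A characterization of the $A_p$ condition]
{On the iterated maximal operator and the $A_p$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerner proved that a weight $w$ belongs to $A_p$ exactly when it satisfies the $C_p$ condition and the inequality
$\|MMf\|_{L^p(w)}\le K\|Mf\|_{L^p(w)}$, where $M$ is the maximal operator. We give a short elementary proof of this theorem.
The proof also shows that the $C_p$ condition can be dropped, which answers a question of Lerner.
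\end{abstract}

\maketitle

\section{Introduction}
For a cube $Q\subset\R^n$ with sides parallel to the axes, write $\langle f\rangle_Q:=\frac1{|Q|}\int_Qf$, and let
$$Mf(x):=\sup_{Q\ni x}\langle|f|\rangle_Q$$
be the Hardy--Littlewood maximal function. Throughout, $1<p<\infty$, and a weight is a locally integrable function $w\ge0$
that does not vanish almost everywhere. Muckenhoupt \cite{M72} showed that the boundedness of $M$ on $L^p(w)$ is equivalent to the $A_p$ condition
$$[w]_{A_p}:=\sup_Q\,\langle w\rangle_Q\big\langle w^{-\frac1{p-1}}\big\rangle_Q^{p-1}<\infty.$$

We will be concerned with two more classes of weights. Following Lerner \cite{L24}, we write $w\in W_p$ if
\begin{equation}\label{N}
\int_{\R^n}\frac{w(x)}{(1+|x|)^{np}}\,dx<\infty
\end{equation}
and, for some $K\ge1$ and all $f$ with $Mf\in L^p(w)$,
\begin{equation}\label{W}
\|MMf\|_{L^p(w)}\le K\|Mf\|_{L^p(w)}.
\end{equation}
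We write $w\in C_p$ if, for some $C,\delta>0$, all cubes $Q$ and all measurable sets $E\subset Q$,
$$\int_Ew\le C\Big(\frac{|E|}{|Q|}\Big)^{\delta}\int_{\R^n}(M\chi_Q)^pw.$$
The latter class goes back to Muckenhoupt \cite{M80}; see \cite{LO26} for the recent solution of his conjecture about it.
The main result of \cite{L24} is the following.

\begin{theorem}[{\cite[Theorem 1.2]{L24}}]\label{mr}
If $1<p<\infty$, then $A_p=W_p\cap C_p$.
\end{theorem}

The inclusion $A_p\subseteq W_p\cap C_p$ is classical. The proof of the converse in \cite{L24} has several stages.
A self-improvement theorem for the maximal operator on Banach function spaces \cite{LO10} is used to bound the norm of $Mf$ by that of a
local maximal function $m_\lambda f$, defined by means of rearrangements. This bound implies that $w$ is doubling and then, together with $C_p$, that
$w\in A_\infty$. Finally, $A_\infty$ theory and Muckenhoupt's theorem give the boundedness of $m_\lambda$ on $L^p(w)$.

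In this note we replace all these stages by applying (\ref{W}) to one explicit sequence of functions. The only tools are
the Lebesgue differentiation theorem and the standard convergence theorems for integrals. The $C_p$ condition is never used, so we obtain a stronger statement.

\begin{theorem}\label{st}
If $1<p<\infty$, then $W_p=A_p$. Moreover, (\ref{N}) and (\ref{W}) imply that $[w]_{A_p}\le\exp(2\cdot9^npK)$.
\end{theorem}

It was asked in \cite[Question 1.1]{L24} whether $W_p\setminus A_p$ is non-empty. Theorem \ref{st} gives a negative answer. We do not know of an earlier
answer, or of a proof of Theorem \ref{mr} other than the original one.

The idea is to take a fine grid and, in each of its cubes $P$, to move all the mass of $f$ to the small concentric cube $\e P$.
The maximal function of the new function is at most $9^nMf$ plus a local term of size $\e^{-n}f$. Its second maximal function,
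on the other hand, is at least $\log(\e^{-n})Mf$ in the limit. For small $\e$ the logarithm beats $9^nK$, and only the local term remains.

The ingredients are familiar. The test functions $\chi_{\e Q}$ and an absorption argument both appear in \cite{L24}, the former for one cube at a time,
in the proof of doubling. The logarithm comes from the usual example showing that $M$ is unbounded on $L^1$, which is the simplest case of Stein's $L\log L$ theorem \cite{S69}.
Replacing a function by a sum of concentrated masses is in the spirit of de Guzm\'an's discretization method \cite{G81}.

\subsection{A consequence for the space $ML^p(w)$}
For $w$ satisfying (\ref{N}), let $ML^p(w)$ be the space with norm $\|Mf\|_{L^p(w)}$. According to \cite[Corollary 1.3]{L24},
$w\in A_p$ provided $M$ is bounded both on this space and on its associate space $(ML^p(w))'$. The second hypothesis turns out to follow from the first.

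\begin{cor}\label{dual}
Let $w$ satisfy (\ref{N}), and let $M$ be bounded on $ML^p(w)$. Then $ML^p(w)=L^p(w)$ with equivalent norms, and $M$ is bounded on $(ML^p(w))'$.
\end{cor}

Indeed, $w\in A_p$ by Theorem \ref{st}, so the two norms are equivalent by Muckenhoupt's theorem. The associate space is then
$L^{p'}(w^{1-p'})$, and $w^{1-p'}\in A_{p'}$. Lerner \cite{L26} has recently proved that the boundedness of $M$ passes to the associate space for
every $s$-concave Banach function space with $1<s<\infty$. Corollary \ref{dual} requires no concavity assumption on $ML^p(w)$.

\vskip 1mm
Both theorems are proved in Section 2, which ends with two remarks on general Banach function spaces.

\section{Proof of Theorems \ref{mr} and \ref{st}}
Denote by $\ell_Q$ the side length of a cube $Q$, and by $tQ$ the concentric cube of side length $t\ell_Q$.
For $k\ge0$, let $\D_k$ be the partition of $\R^n$ into half-open dyadic cubes of side length $2^{-k}$.

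Given a bounded, compactly supported $f\ge0$ and $\e\in(0,1/2]$, set
$$f_k:=\sum_{P\in\D_k}\langle f\rangle_P\chi_P,\qquad g_k:=\e^{-n}\sum_{P\in\D_k}\langle f\rangle_P\chi_{\e P}.$$
Thus $\int_Pg_k=\int_Pf$ for each $P\in\D_k$. We need two pointwise estimates, neither of which involves the weight.

\begin{prop}\label{up}
For all $k\ge 0$ and $x\in\R^n$,
$$Mg_k(x)\le\e^{-n}f_k(x)+9^nMf(x).$$
\end{prop}

\begin{proof}
Let $x\in P_0\in\D_k$, and let $Q$ be any cube containing $x$. If $Q$ meets no $\e P$ with $P\in\D_k\setminus\{P_0\}$, then
$g_k\le\e^{-n}f_k(x)$ on $Q$.

Otherwise, for some $P\in\D_k$, the cube $Q$ contains both a point of $\e P$ and the point $x\notin P$. Hence
$\ell_Q\ge\frac{1-\e}2\,2^{-k}\ge\frac14\,2^{-k}$, and so every cube of $\D_k$ meeting $Q$ lies in $9Q$. Therefore
$$\int_Qg_k\le\sum_{P\in\D_k:\,P\cap Q\ne\emptyset}\int_Pf\le\int_{9Q}f\le9^n|Q|\,Mf(x).\qedhere$$
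\end{proof}

\begin{prop}\label{low}
For all $x\in\R^n$,
$$\liminf_{k\to\infty}MMg_k(x)\ge\log(\e^{-n})\,Mf(x).$$
\end{prop}

\begin{proof}
Let $P\in\D_k$ and $1\le s\le\e^{-n}$. The cube $s^{-1/n}P\subset P$ contains $\e P$ and has measure $|P|/s$, so $Mg_k\ge s\langle f\rangle_P$ on this cube.
Integrating the distribution function, we get
$$\int_PMg_k\ge\langle f\rangle_P\int_1^{\e^{-n}}\frac{|P|}s\,ds=\log(\e^{-n})\int_Pf.$$
Now fix a cube $Q\ni x$, and let $U_k$ be the union of the cubes of $\D_k$ contained in $Q$. Summing over these cubes gives
$$MMg_k(x)\ge\frac1{|Q|}\int_QMg_k\ge\log(\e^{-n})\frac1{|Q|}\int_{U_k}f.$$
Since $|Q\setminus U_k|\to0$, the right-hand side tends to $\log(\e^{-n})\langle f\rangle_Q$. Take the supremum over $Q\ni x$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mr} and \ref{st}]
Let $w\in W_p$, and abbreviate $\|\cdot\|:=\|\cdot\|_{L^p(w)}$. Define $\e$ by
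$$\log(\e^{-n})=2\cdot9^nK.$$
Then $\e\le1/2$, because $K\ge1$. Let $f\ge0$ be bounded and compactly supported. The maximal function of any such function is $O((1+|x|)^{-n})$, so
$\|Mf\|$ and $\|Mg_k\|$ are finite by (\ref{N}). The functions $f_k$ are uniformly bounded, are supported in a fixed cube,
and tend to $f$ almost everywhere. Hence $\|f_k\|\to\|f\|$ by dominated convergence.

We apply in turn Proposition \ref{low} with Fatou's lemma, the hypothesis (\ref{W}), and Proposition \ref{up}:
\begin{align*}
2\cdot9^nK\|Mf\|&\le\liminf_{k\to\infty}\|MMg_k\|\le K\liminf_{k\to\infty}\|Mg_k\|\\
&\le K\e^{-n}\|f\|+9^nK\|Mf\|.
\end{align*}
Subtracting the last term, which is finite, we arrive at
\begin{equation}\label{bd}
\|Mf\|\le\e^{-n}\|f\|.
\end{equation}

The $A_p$ condition follows from (\ref{bd}) by the usual test \cite{M72}. For $\eta>0$, put $\sigma:=(w+\eta)^{-\frac1{p-1}}$ and $f:=\sigma\chi_Q$.
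This $f$ is bounded, $Mf\ge\langle\sigma\rangle_Q$ on $Q$, and $\sigma^pw\le\sigma$. Thus (\ref{bd}) gives
$$\langle w\rangle_Q\langle\sigma\rangle_Q^{p-1}\le\e^{-np}=\exp(2\cdot9^npK).$$
Let $\eta\downarrow0$ and use monotone convergence. Large cubes, for which $\langle w\rangle_Q>0$, show that $w>0$ almost everywhere, and we obtain
$[w]_{A_p}\le\exp(2\cdot9^npK)$. Consequently,
$$W_p\cap C_p\subseteq W_p\subseteq A_p.$$

It remains to recall why $A_p\subseteq W_p\cap C_p$. If $w\in A_p$, then $M$ is bounded on $L^p(w)$ by \cite{M72}. Applied to $Mf$, this gives (\ref{W}).
Applied to $\chi_{[-1,1]^n}$, whose maximal function is at least $c_n(1+|x|)^{-n}$, it gives (\ref{N}). Also, by \cite{CF74}, every $w\in A_p$ satisfies
$$\int_Ew\le C\Big(\frac{|E|}{|Q|}\Big)^{\delta}\int_Qw\qquad(E\subset Q)$$
with some $C,\delta>0$. Since $\chi_Q\le M\chi_Q$, we have $w\in C_p$.
\end{proof}

\begin{remark}\label{bfs}
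Let $X$ be a Banach function space on $\R^n$ with the Fatou property (see \cite{LN24}), and let $(1+|x|)^{-n}\in X$. Assume that $X$ is order-continuous, that is,
$\|h_j\|_X\to0$ whenever $h_j\in X$ and $h_j\downarrow0$ almost everywhere. Then Fatou's lemma and the dominated convergence theorem hold in $X$, so the proof of (\ref{bd})
applies to $\|\cdot\|_X$ without change. By truncation and the Fatou property, (\ref{bd}) extends to all $f\in X$. Hence the inequality
$\|MMf\|_X\le K\|Mf\|_X$ holds for some $K$ if and only if $M$ is bounded on $X$. For such spaces this allows one to replace $m_\lambda f$ by $f$, with a different constant,
in the criterion of \cite[Theorem 2.3]{L24}.
\end{remark}

\begin{remark}
Order-continuity cannot be omitted in Remark \ref{bfs}. Take an open dense set $G\subset\R^n$ of finite measure, and set
$$v(x):=\chi_G(x)+e^{-|x|}\chi_{\R^n\setminus G}(x),\qquad\|f\|_X:=\|fv\|_{L^\infty}.$$
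Every cube meets $G$ in a set of positive measure, so $\|Mf\|_X=\|f\|_{L^\infty}$. It follows that $\|MMf\|_X=\|Mf\|_X$ for all $f$.
However, $1/v\in X\setminus L^\infty$, and therefore $M(1/v)\notin X$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CF74}
R.R. Coifman and C. Fefferman, {\it Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. {\bf 51} (1974), 241--250.

\bibitem{G81}
M. de Guzm\'an, {\it Real variable methods in Fourier analysis}, North-Holland Mathematics Studies, vol. 46, North-Holland, Amsterdam, 1981.

\bibitem{L24}
A.K. Lerner, {\it On a non-standard characterization of the $A_p$ condition}, arXiv:2409.07781 (2024).

\bibitem{L26}
A.K. Lerner, {\it Dual boundedness of the maximal operator on concave Banach function spaces}, arXiv:2608.01140 (2026).

\bibitem{LO10}
A.K. Lerner and S. Ombrosi, {\it A boundedness criterion for general maximal operators}, Publ. Mat. {\bf 54} (2010), 53--71.

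\bibitem{LO26}
A.K. Lerner and S. Ombrosi, {\it The $C_p$ conjecture of Muckenhoupt}, arXiv:2610.34099 (2026).

\bibitem{LN24}
E. Lorist and Z. Nieraeth, {\it Banach function spaces done right}, Indag. Math. (N.S.) {\bf 35} (2024), 247--268.

\bibitem{M72}
B. Muckenhoupt, {\it Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. {\bf 165} (1972), 207--226.

\bibitem{M80}
B. Muckenhoupt, {\it Norm inequalities relating the Hilbert transform to the Hardy--Littlewood maximal function}, in: Functional analysis and approximation (Oberwolfach, 1980), Birkh\"auser, Basel, 1981, 219--231.

\bibitem{S69}
E.M. Stein, {\it Note on the class $L\log L$}, Studia Math. {\bf 32} (1969), 305--310.

\end{thebibliography}

\end{document}
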